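\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\clock}{\mathsf{clock}}
\newcommand{\alarm}{\mathsf{alarm}}
\newcommand{\num}{\mathsf{num}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\fin}{fin}

\title{Uncomputable Lower Bounds for Protrusion Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

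\begin{abstract}
Protrusion replacement applies to a graph problem once it has \emph{finite integer index} (FII), meaning that finitely many representatives suffice for each boundary size. Jansen and Wulms showed that representatives for \textsc{Independent Set} and \textsc{Dominating Set} must be exponentially large. We determine, for every minor-closed graph class, how far the technique can be made constructive for all minimization problems definable in counting monadic second-order logic. We prove that FII is undecidable, even for first-order problems on forests. Among the problems that have FII, no computable function of the formula bounds the size of the representatives, even for boundary size one. On a minor-closed class, FII is decidable and the representatives are computably bounded exactly when the class has bounded pathwidth. The representatives can be computed exactly when it has bounded treewidth. Our main ingredient is of independent interest: it is undecidable whether a min-plus tree automaton can be determinized. For automata on words this problem was recently shown to be decidable.
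\end{abstract}

\section{Introduction}

Protrusion replacement simplifies a graph by cutting out a large piece with small treewidth and a small boundary, and inserting a small \emph{representative} with the same behavior. It underlies the meta-kernelization theorems~\cite{Meta,Kim} and algorithms for hitting forbidden minors~\cite{FLMS}. The technique needs the problem to have \emph{finite integer index} (FII)~\cite{BdF}, which says that finitely many representatives suffice for each boundary size. This condition offers no way to recognize the problems that satisfy it, to find their representatives, or to estimate how large these are. The resulting algorithms therefore contain unspecified constants.

For individual problems the constants have been studied from both sides. Garnero et al.~\cite{Garnero} extracted explicit representatives from dynamic programming algorithms, with size bounds that can be triple-exponential in the boundary size~$t$. Jansen and Wulms~\cite{JW} counted equivalence classes to show that planar representatives for \textsc{Independent Set} and \textsc{Dominating Set} need $\Omega(2^t/\sqrt t)$ vertices.

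The strength of a meta-theorem is that it handles all problems at once, so one would like to remove the non-constructivity at the same level of generality. For graph \emph{properties} definable in monadic second-order logic this can be done. Courcelle's theorem~\cite{Courcelle} turns the formula into a finite automaton, and thereby gives a computable bound on the representatives for graphs of bounded treewidth. We show that for \emph{optimization} problems no such bound exists, already in trees.

\subparagraph{Boundaried graphs and equivalence}
Our terminology follows~\cite{JW}. Graphs are finite, simple and undirected. For $t\ge0$, a \emph{$t$-boundaried graph} has $t$ distinct \emph{boundary vertices} labeled $1,\dots,t$. The graph $G\oplus F$ is formed from two $t$-boundaried graphs by identifying equally labeled vertices and merging parallel edges.

Let $\G$ be a minor-closed graph class, possibly the class of all graphs. Let $\varphi$ be a formula of counting monadic second-order logic (CMSO) with a free vertex-set variable. A \emph{solution} in a graph $G\in\G$ is a set $S\subseteq V(G)$ with $(G,S)\models\varphi$. The problem $\Pi=\Pi_{\varphi,\G}$ assigns to $G$ the minimum size $\Pi(G)$ of a solution, where $\Pi(G)=\infty$ if $G\notin\G$ or no solution exists.\footnote{In the decision formulation of~\cite{Meta}, the value $\infty$ means that $(G,k)$ is a no-instance for all $k$. Our lower bounds distinguish graphs by finite values only.} We write $G\equiv_t H$ if there is an integer $\Delta$ such that
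\begin{equation}\label{eq:equiv}
\Pi(G\oplus F)=\Pi(H\oplus F)+\Delta\qquad\text{for all $t$-boundaried graphs $F$.}
\end{equation}
The problem has FII if $\equiv_t$ has finitely many classes for each $t$. A \emph{set of representatives} meets every class, and its \emph{critical size} is the largest number of vertices in one of its graphs. We denote the least possible critical size by $\crit(\varphi,t)$.

\subparagraph{Our results}
We ask three questions about a class $\G$. Can one decide from $\varphi$ whether $\Pi_{\varphi,\G}$ has FII? For the formulas that give FII, is $\crit(\varphi,t)$ bounded by a computable function of $|\varphi|$ and $t$? For the same formulas, can a finite set of representatives be computed from $\varphi$ and $t$? We answer all three for every minor-closed class.

\begin{center}
\begin{tabular}{l|ccc}
 & FII & computable & computable\\
Class $\G$ & decidable & size bound & representatives\\ \hline
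bounded pathwidth & yes & yes & yes\\
bounded treewidth, unbounded pathwidth & no & no & yes\\
unbounded treewidth & no & no & no
\end{tabular}
\end{center}

The main result is the pair of negative answers in the second row (Theorem~\ref{thm:trees}). They hold for first-order formulas on forests, and the size bound already fails for $t=1$. The usual source of undecidability, a Turing machine drawn on a grid, is absent here: satisfiability of CMSO formulas on forests is decidable~\cite{Courcelle}. In the third row we obtain one fixed problem with FII whose critical size is not bounded by any computable function of $t$ (Theorem~\ref{thm:planar}). As in~\cite{JW}, this holds even if only planar graphs of pathwidth $t+\Oh(1)$ have to be represented.

The main result rests on a theorem about \emph{min-plus automata}, which are finite dynamic programs that add and compare integers. Whether one can decide if such an automaton has a deterministic equivalent was a long-standing question. Almagor, Arbel, and Sheinvald~\cite{AAS,AAS2} recently answered it positively for automata on words. For automata on trees, there is a sufficient condition due to B\"uchse, May, and Vogler~\cite{BMV}, and Paul~\cite{Paul} gave decision procedures for finitely ambiguous inputs. To our knowledge the general case was open. We prove that it is undecidable, as is equivalence to an unambiguous or a finitely ambiguous automaton (Theorem~\ref{thm:automata}).

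The idea is as follows. A min-plus word automaton can check a computation of a two-counter machine. Almagor, Boker, and Kupferman~\cite{ABK} used this to reprove Krob's undecidability theorem for equivalence~\cite{Krob}. The check requires weights that drift arbitrarily far apart, which obstructs determinization whether or not the machine halts. In a tree we can cap the drift by a number that is stored in smaller subtrees. Subtrees that store $m$ leave enough room to check $m+1$ steps, and a successful check produces a tree that stores $m+1$. The stored numbers therefore climb to the running time of the machine and stop there.

The remaining entries of the table adapt known methods. The first row uses the theorem of~\cite{AAS}. The positive entry of the second row uses a reweighting argument known for words~\cite{LM}. The third row encodes computations in grids, in the spirit of the uncomputability of obstruction sets~\cite{CDF}.

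\subparagraph{Organization}
Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:automata} we construct the automata and prove that determinizability is undecidable. Section~\ref{sec:trees} turns them into problems on trees, and Section~\ref{sec:planar} treats planar graphs. The positive results are proved in Section~\ref{sec:positive}.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Graphs and logic}
CMSO formulas may quantify over vertices, edges and sets of these, and may test the size of a set modulo a constant~\cite{CE}. First-order formulas quantify over vertices only. We use three theorems of Robertson and Seymour about a minor-closed class $\G$. If $\G$ has unbounded pathwidth then it contains all forests~\cite{RS1}. If it has unbounded treewidth then it contains all planar graphs~\cite{RS5}. It is characterized by finitely many forbidden minors~\cite{RS20}, so membership in $\G$ is CMSO-definable.

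We also use the standard composition property of CMSO~\cite{Courcelle,CE}. For fixed $\varphi$, $\G$ and $t$, the pairs $(G,S)$ with $G$ a $t$-boundaried graph and $S\subseteq V(G)$ fall into finitely many \emph{types}. Suppose that $(G,S)$ and $(H,S')$ have the same type. Then for each $t$-boundaried $F$ and each set $R$ of non-boundary vertices of $F$, the set $S\cup R$ is a solution in $G\oplus F$ if and only if $S'\cup R$ is a solution in $H\oplus F$.

\subparagraph{Min-plus automata}
A \emph{term} is an ordered rooted tree whose nodes carry symbols from a finite alphabet, where the symbol determines the number of children. A \emph{min-plus tree automaton} $\A$ has finitely many states and finitely many \emph{transitions}. A transition for a symbol with $r$ children has the form $(q_1,\dots,q_r)\xrightarrow{w}q$ with $w\in\mathbb Z$. Each state $q$ has a final weight $\fin(q)\in\mathbb Z\cup\{\infty\}$ and is \emph{accepting} if this is finite.

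A \emph{run} on a term $\tau$ chooses a transition at each node, such that the states on its left side are the states produced at the children. It is accepting if it produces an accepting state at the root. Let $v_\tau(q)$ be the least total weight of a run that produces $q$ at the root, or $\infty$ if there is none. The value of the term is $\A(\tau):=\min_q(v_\tau(q)+\fin(q))$. The \emph{spread} of $\tau$ is the largest difference between two finite entries of $v_\tau$.

Automata are \emph{equivalent} if they give the same value to every term. An automaton is \emph{deterministic} if each symbol has at most one transition with any given left side, and \emph{determinizable} if it is equivalent to a deterministic one. It is \emph{finitely ambiguous} if some constant bounds the number of accepting runs on every term, and \emph{unambiguous} if this constant can be taken to be one. The following construction is standard~\cite{Mohri,BMV}.

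\begin{proposition}\label{prop:det}
If the spread of all terms is bounded by a constant, then $\A$ is determinizable.
\end{proposition}
\begin{proof}
There are finitely many normalized vectors $v_\tau-\min v_\tau$, where $\tau$ ranges over the terms that have a run. Take them as states. Given a symbol and normalized vectors for its children, compute the resulting vector $v$ using the transitions of $\A$. If $\min v$ is finite, move to $v-\min v$ with weight $\min v$. By induction the run on $\tau$ ends in $v_\tau-\min v_\tau$ and has weight $\min v_\tau$. Give state $v$ the final weight $\min_q(v(q)+\fin(q))$.
\end{proof}

\subparagraph{Counter machines}
A \emph{two-counter machine} $M$ has finitely many control states, an initial state $p_0$, and a set of \emph{moves}. A move leads from one control state to another, and increments, decrements, or zero-tests one of the counters $1,2$. The moves leaving a control state are of one of three forms: none, a single increment, or a decrement and a zero test of the same counter. A sequence of consecutive moves from $p_0$ is \emph{legal} if, starting with both counters at zero, it never decrements a zero counter and never zero-tests a positive one. The legal sequences are the prefixes of the unique computation of $M$. Let $N(M)\in\mathbb N\cup\{\infty\}$ be the length of this computation. It is undecidable whether $N(M)$ is finite~\cite{Minsky}.

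\section{Defining automata with given gaps}\label{sec:automata}

Fix a two-counter machine $M$ and let $N:=N(M)$. We construct an automaton whose spread is governed by $N$.

The symbols have \emph{sorts}. There is a sort $\num$, and there is a sort $p$ for each control state $p$. A state of the automaton consists of a sort and a \emph{role}. The roles of sort $\num$ are $\lo$ and $\hi$. Each sort $p$ has the seven roles
\[
\base,\quad\clock,\quad\alarm,\quad 1^+,\quad 1^-,\quad 2^+,\quad 2^-.
\]
The symbol determines the sorts that occur in a transition, so we only write the roles. Terms that are not well-sorted have no run.

\begin{definition}\label{def:automaton}
The automaton $\A_M$ has the following symbols and transitions. Its only accepting state is $\lo$, with final weight zero.
\begin{enumerate}
\item The constants $\mathsf{zero}$ of sort $\num$ and $\mathsf{start}$ of sort $p_0$ have a transition of weight $0$ to every role of their sort.
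\item The symbol $\mathsf{top}\colon\num\to\num$ has transitions $\hi\xrightarrow{0}\lo$ and $\hi\xrightarrow{0}\hi$.
\item Each move $\mu$ from $p$ to $p'$ is a symbol $\mu\colon p\times\num\times\num\to p'$. Let $d_j\in\{-1,0,1\}$ be its effect on counter $j$. For $j\in\{1,2\}$ it has the \emph{ordinary} transitions
\begin{align*}
&(\base,\lo,\lo)\xrightarrow{0}\base, && (j^+,\lo,\lo)\xrightarrow{d_j}j^+,\\
&(\clock,\lo,\lo)\xrightarrow{1}\clock, && (j^-,\lo,\lo)\xrightarrow{-d_j}j^-,\\
&(\alarm,\lo,\lo)\xrightarrow{0}\alarm, && (j^+,\lo,\lo)\xrightarrow{-1}\alarm\quad\text{if $\mu$ decrements $j$},\\
& && (j^-,\lo,\lo)\xrightarrow{0}\alarm\quad\text{if $\mu$ zero-tests $j$}.
\end{align*}
For all roles $r,r'$ it also has a \emph{jump} $(r,\hi,\hi)\to r'$. The jump has weight $2$ if $r'=\base$, and weight $1$ otherwise.
\item For each $p$, the symbol $\mathsf{close}_p\colon p\times\num\to\num$ has the transitions
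\[
(\base,\lo)\xrightarrow{0}\lo,\qquad(\clock,\lo)\xrightarrow{0}r,\qquad(\alarm,\hi)\xrightarrow{1}r\qquad\text{for }r\in\{\lo,\hi\}.
\]
\end{enumerate}
\end{definition}

By induction, a well-sorted term has a run to every role of its sort. A term $\eta$ of sort $\num$ stores the number
\[
\gap(\eta):=v_\eta(\hi)-v_\eta(\lo).
\]

A term of sort $p$ has the form $\sigma=\mu_\ell(\cdots\mu_1(\mathsf{start},\eta_1,\eta_1')\cdots,\eta_\ell,\eta_\ell')$, where $\mu_1,\dots,\mu_\ell$ are consecutive moves from $p_0$. A \emph{route} in $\sigma$ starts in any role and follows one transition for each of $\mu_1,\dots,\mu_\ell$. An ordinary transition \emph{costs} its weight. A jump in step $i$ costs its weight plus $\gap(\eta_i)+\gap(\eta_i')$. Let $u(r)$ be the least cost of a route that ends in role $r$. Then
\[
v_\sigma(r)=u(r)+\sum_{i=1}^{\ell}\bigl(v_{\eta_i}(\lo)+v_{\eta_i'}(\lo)\bigr).
\]
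Up to a common additive constant, the entry $\hi$ of $\mathsf{close}_p(\sigma,\eta)$ is therefore $\min\{u(\clock),\,u(\alarm)+\gap(\eta)+1\}$. The entry $\lo$ is the minimum of this number and $u(\base)$. Hence
\begin{equation}\label{eq:close}
\gap(\mathsf{close}_p(\sigma,\eta))=\max\Bigl\{0,\ \min\bigl\{u(\clock),\ u(\alarm)+\gap(\eta)+1\bigr\}-u(\base)\Bigr\}.
\end{equation}

Closing a sequence of moves can thus raise the stored number by one. The alarm prevents this when the sequence is illegal, and the clock prevents it when the sequence is too short.

\begin{lemma}\label{lem:gaps}
The automaton $\A_M$ has the following properties.
\begin{enumerate}
\item Every term $\eta$ of sort $\num$ satisfies $0\le\gap(\eta)\le N$.\label{gap:upper}
\item Every integer $m$ with $0\le m\le N$ is the gap of a term of sort $\num$.\label{gap:lower}
\item Every well-sorted term has spread at most $2N+3$.\label{gap:spread}
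\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{(\ref{gap:upper})} We use induction on the term. If its root is $\mathsf{zero}$ or $\mathsf{top}$ then its gap is $0$. Consider a term $\mathsf{close}_p(\sigma,\eta)$ with $\sigma$ as above. Its gap is nonnegative by~\eqref{eq:close}.

\begin{claim}
Either $u(\alarm)\le u(\base)-1$, or the sequence $\mu_1,\dots,\mu_\ell$ is legal and $u(\clock)\le u(\base)+\ell$.
\end{claim}
\begin{proof}
Take a cheapest route to $\base$. No ordinary transition enters $\base$ from another role. So if the route contains a jump, then its last jump enters $\base$ and all later steps cost zero. Redirect that jump to $\alarm$ and stay there. The new route costs exactly one less.

If the route contains no jump then $u(\base)=0$. For a legal sequence, staying in $\clock$ shows that $u(\clock)\le\ell$. For an illegal sequence, consider the first illegal move. If it decrements a counter $j$ that is zero, then follow $j^+$ up to that move and enter $\alarm$, at total cost $-1$. If it zero-tests a counter $j$ of value $c\ge1$, then follow $j^-$ and enter $\alarm$, at total cost $-c$. Staying in $\alarm$ is free, so $u(\alarm)\le-1$.
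\end{proof}

In the first case of the claim, \eqref{eq:close} bounds the gap by $\gap(\eta)$, which is at most $N$ by induction. In the second case it bounds the gap by $\ell\le N$.

\textbf{(\ref{gap:lower})} The term $\mathsf{zero}$ has gap $0$. Suppose that $\gap(\eta)=m<N$. Build $\sigma$ from the first $m+1$ moves of the computation, taking every $\eta_i$ and $\eta_i'$ equal to $\eta$. Let $c_j(i)$ be the value of counter $j$ after $i$ moves. We show by induction on $i\le m+1$ that the cheapest routes through the first $i$ moves have costs
\[
\base\colon 0,\qquad\clock\colon i,\qquad\alarm\colon 0,\qquad j^+\colon c_j(i),\qquad j^-\colon -c_j(i).
\]
This holds for $i=0$, and all listed values lie between $-i$ and $i$.

The ordinary transitions that keep their role produce the listed values in step $i$. Entering $\alarm$ from $j^+$ gives $c_j(i)\ge0$. Entering it from $j^-$ gives $0$, because the zero test is legal. A route that jumps in step $i$ costs at least
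\[
-(i-1)+1+2m\ \ge\ i,
\]
since $i\le m+1$. So none of these alternatives is cheaper, which completes the induction. Now~\eqref{eq:close} gives $\gap(\mathsf{close}_p(\sigma,\eta))=m+1$.

\textbf{(\ref{gap:spread})} For sort $\num$ this follows from Property~\ref{gap:upper}, and $\mathsf{start}$ has spread zero. For $\sigma$ with $\ell\ge1$, let $z$ be the least cost of a route through the first $\ell-1$ moves. Each step costs at least $-1$, and from any role one can jump to any role at cost at most $2N+2$. Hence $z-1\le u(r)\le z+2N+2$ for all $r$.
\end{proof}

The symbol $\mathsf{top}$ makes gaps visible in the values of the automaton:
\begin{equation}\label{eq:reveal}
\A_M(\mathsf{top}(\eta))-\A_M(\eta)=\gap(\eta).
\end{equation}
This suffices for the undecidability of determinization. To treat ambiguity at the same time, we add a capped version of the sum-of-minima function, which is a known hard example on words~\cite{MR}.

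\begin{theorem}\label{thm:automata}
From a two-counter machine $M$ one can compute a min-plus tree automaton $\A_M'$ with the following properties.
\begin{enumerate}
\item If $M$ halts then $\A_M'$ is determinizable, and every equivalent deterministic automaton has more than $N(M)$ states.\label{aut:halt}
\item If $M$ does not halt then no finitely ambiguous automaton is equivalent to $\A_M'$.\label{aut:loop}
\end{enumerate}
Hence it is undecidable whether a min-plus tree automaton is equivalent to a deterministic automaton. The same holds with ``unambiguous'' or ``finitely ambiguous'' in place of ``deterministic''.
\end{theorem}
\begin{proof}
Extend $\A_M$ by a sort $\mathsf{sum}$ with roles $A$ and $B$, both of final weight zero. Add a constant of this sort with transitions of weight $0$ to both roles. Add symbols $a,b,\#\colon\mathsf{sum}\times\num\to\mathsf{sum}$ with the following transitions, for all $r,r'\in\{A,B\}$:
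\begin{align*}
a\colon&\quad(A,\lo)\xrightarrow{1}A,\quad(B,\lo)\xrightarrow{0}B,\quad(r,\hi)\xrightarrow{0}r';\\
b\colon&\quad(A,\lo)\xrightarrow{0}A,\quad(B,\lo)\xrightarrow{1}B,\quad(r,\hi)\xrightarrow{0}r';\\
\#\colon&\quad(r,\lo)\xrightarrow{0}r'.
\end{align*}

\textbf{(\ref{aut:halt})} By the argument for Property~\ref{gap:spread} of Lemma~\ref{lem:gaps}, terms of the new sort have spread at most $N$. So Proposition~\ref{prop:det} applies. If an equivalent deterministic automaton reaches the same state on two terms of sort $\num$, then the left side of~\eqref{eq:reveal} is the same for both. All gaps $0,\dots,N$ occur, so it has more than $N$ states.

\textbf{(\ref{aut:loop})} Suppose that an equivalent automaton with state set $Q$ has at most $K$ accepting runs on each term. Choose $s$ with $2^s>K$, and put $L:=|Q|^K$ and $P:=L!$. Since $N=\infty$, there is a term $\eta$ with $\gap(\eta)=L+2KP$. For $z\in\mathbb N^{2s}$, let $\tau(z)$ be the term of sort $\mathsf{sum}$ that spells the word
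\[
a^{z_1}b^{z_2}\#\cdots a^{z_{2s-1}}b^{z_{2s}}\#
\]
from the bottom up and has $\eta$ as every second argument. Within a block $a^{z_{2i-1}}b^{z_{2i}}$, a run of $\A'_M$ either keeps its role and reads $\lo$ throughout, or pays $\gap(\eta)$ at least once. So if no entry of $z$ exceeds $\gap(\eta)$, then
\begin{equation}\label{eq:summin}
\A_M'(\tau(z))=\Bigl(s+\sum_{i=1}^{2s}z_i\Bigr)v_\eta(\lo)+\sum_{i=1}^{s}\min\{z_{2i-1},z_{2i}\}.
\end{equation}

Let $\rho(z)\in\{1,\dots,K\}$ count the accepting runs of the supposed automaton on $\tau(z)$. Assume that all entries of $z$ are at least $L$. Each of the $2s$ stretches of equal letters then has two positions, at distance at most $L$, such that every accepting run has the same state at both. Their distance divides $P$. For every $y\in\mathbb N^{2s}$, repeating the parts between these positions maps the accepting runs on $\tau(z)$ injectively to accepting runs on $\tau(z+Py)$. The weight of each resulting run is an affine function of $y$.

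In particular $\rho(z)\le\rho(z+Py)$. Among the $K+1$ vectors $(L+2jP)\mathbf 1$ with $0\le j\le K$, two consecutive ones therefore have the same value of $\rho$. Let $z$ be the smaller one. Then $\rho(z+Py)=\rho(z)$ for all $y\in\{0,1,2\}^{2s}$, so the repetitions account for all accepting runs. By~\eqref{eq:summin}, the function $h(y):=\sum_i\min\{y_{2i-1},y_{2i}\}$ is the minimum of at most $K$ affine functions on $\{0,1,2\}^{2s}$.

Consider the $2^s$ points at which each pair $(y_{2i-1},y_{2i})$ is $(2,0)$ or $(0,2)$. The function $h$ vanishes at all of them, so one of the affine functions vanishes at two of them. It then vanishes at their midpoint, where $h\ge1$. This is a contradiction.
\end{proof}

\section{Lower bound for protrusion replacement in trees}\label{sec:trees}

We now turn $\A_M$ into a graph problem. If $M$ halts, the problem must have FII for all boundary sizes and all ways of cutting the graph. We use the following criterion, a variant of the strong monotonicity argument of Bodlaender et al.~\cite{Meta}.

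\begin{lemma}\label{lem:window}
Fix $\Pi=\Pi_{\varphi,\G}$ and $t$. Suppose that there are a constant $c$ and, for each $t$-boundaried graph $G$, an integer $o(G)$ with the following property: for all $F$, every minimum solution $S$ in $G\oplus F$ satisfies $\bigl||S\cap V(G)|-o(G)\bigr|\le c$. Then $\equiv_t$ has finitely many classes.
\end{lemma}
\begin{proof}
For a type $\theta$, let $m_G(\theta)$ be the least size of a set $S$ for which $(G,S)$ has type $\theta$. The \emph{signature} of $G$ is the set of pairs $(\theta,m_G(\theta)-o(G))$ whose second entry lies between $-c$ and $c$. There are finitely many signatures.

Let $G$ and $H$ have the same signature. Let $S$ be a minimum solution in $G\oplus F$, and let $\theta$ be the type of $(G,S\cap V(G))$. By minimality $|S\cap V(G)|=m_G(\theta)$, so $\theta$ occurs in the signature. Exchanging $S\cap V(G)$ for a smallest set of type $\theta$ in $H$ gives
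\[
\Pi(H\oplus F)-o(H)\le\Pi(G\oplus F)-o(G).
\]
This inequality is trivial if $G\oplus F$ has no solution. By symmetry, \eqref{eq:equiv} holds with $\Delta=o(G)-o(H)$.
\end{proof}

Call a vertex of a boundaried graph $G$ \emph{deep} if its distance to the boundary exceeds five. The ball of radius five around a deep vertex is the same in $G$ and in $G\oplus F$. If degrees are bounded, then only $\Oh(t)$ vertices of $G$ are not deep.

\begin{lemma}\label{lem:encode}
From a two-counter machine $M$ one can compute a first-order formula $\varphi_M$ and an integer $d_M$ such that the problem defined by $\varphi_M$ on forests satisfies the following.
\begin{enumerate}
\item If $M$ halts, then the problem has FII.\label{enc:fii}
\item If $M$ does not halt, then $\equiv_1$ has infinitely many classes. If $M$ halts, then $\crit(\varphi_M,1)\ge N(M)-d_M$.\label{enc:lower}
\end{enumerate}
\end{lemma}
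\begin{proof}
As \emph{colors} we use the symbols of $\A_M$, its transitions, and four markers ${\uparrow},{\downarrow_1},{\downarrow_2},{\downarrow_3}$. Number the colors by distinct integers that are at least three. For a well-sorted term $\tau$, construct a tree $\enc(\tau)$ as follows.
\begin{enumerate}
\item For each node of $\tau$, create a \emph{node vertex} colored by its symbol. For each transition of that symbol, give it a new neighbor colored by the transition, called a \emph{port}.
\item Join each node vertex to that of its $i$-th child by a path with two inner vertices. Color the one next to the parent $\downarrow_i$ and the other one $\uparrow$.
\item Attach to each vertex as many new leaves as the number of its color, and erase the colors.
\end{enumerate}
The degrees are bounded in terms of $M$. The formerly colored vertices are the non-leaves, and the color of such a vertex is recovered by counting its leaf neighbors.

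The formula $\varphi_M$ first checks the graph. It states that every vertex is colored or is a leaf attached to a colored vertex, that each colored vertex has the colored neighbors prescribed above, that sorts match, and that exactly one node vertex has no neighbor colored $\uparrow$. These conditions are first-order. In a finite forest that satisfies them, following parent paths always ends at the exceptional node vertex. So the forest is $\enc(\tau)$ for some well-sorted $\tau$.

Next the formula checks the set $S$. It must contain exactly one port of each node vertex. If that port stands for a transition of weight $w\in\{-1,0,1,2\}$, then $S$ must contain exactly $w+1$ of its leaves. It contains nothing else, and the chosen transitions must form an accepting run. These conditions are first-order as well. Writing $|\tau|$ for the number of nodes, we obtain
\begin{equation}\label{eq:enc}
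\Pi(\enc(\tau))=\A_M(\tau)+2|\tau|,
\end{equation}
and $\Pi$ is infinite on all other graphs.

\textbf{(\ref{enc:fii})} Let $C:=2N(M)+3$. We verify the condition of Lemma~\ref{lem:window}, with implied constants depending only on $M$. Let $G$ be $t$-boundaried. If no $G\oplus F$ has a solution, put $o(G):=0$. Otherwise consider any $F$ for which $G\oplus F=\enc(\tau)$ has a solution.

Let $X$ be the set of nodes of $\tau$ whose node vertices are deep vertices of $G$. The color of a vertex is determined by its ball of radius two. Hence $X$, its symbols, and the parent--child relations within $X$ do not depend on $F$. Let $\pi$ be a choice of transitions at the nodes of $X$ that is consistent along the edges of $\tau$ inside $X$, and has least total weight subject to this. Write $\pi(Y)$ for its weight on a node set $Y$, and define
\[
o(G):=\pi(X)+2|X|.
\]

Let $S$ be a minimum solution in $G\oplus F$ and let $\rho$ be the optimal run that it encodes. The vertices chosen for a node of $X$ lie in $G$. Every other vertex of $S\cap V(G)$ is within distance seven of the boundary. Hence
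\[
|S\cap V(G)|=\rho(X)+2|X|+\Oh(t).
\]
We have $\rho(X)\ge\pi(X)$ by the choice of $\pi$, so it remains to bound $\rho(X)$ from above.

Let $Y$ be a connected component of $X$ in $\tau$. Let $\tau_0$ be the subterm at the top node of $Y$, and let $\tau_1,\dots,\tau_k$ be the subterms that hang from $Y$. The restriction of $\rho$ to $\tau_0$ is cheapest among the runs with its root state. By Lemma~\ref{lem:gaps} its weight is at most $\min v_{\tau_0}+C$, so
\[
\rho(Y)+\sum_{i=1}^k\min v_{\tau_i}\le\min v_{\tau_0}+C.
\]
Each $\tau_i$ has a run of weight at most $\min v_{\tau_i}+C$ to every role of its sort. We can therefore extend $\pi$ from $Y$ to a run on $\tau_0$, which shows that
\[
\min v_{\tau_0}\le\pi(Y)+\sum_{i=1}^k(\min v_{\tau_i}+C).
\]
Together these give $\rho(Y)\le\pi(Y)+(k+1)C$. Only $\Oh(t)$ edges of $\tau$ leave $X$, because the end outside $X$ lies in $G$ and is not deep. As $\tau$ is connected, $X$ has $\Oh(t+1)$ components. Summing over them yields $\rho(X)\le\pi(X)+\Oh(t+1)$, as required.

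\textbf{(\ref{enc:lower})} For a term $\eta$ of sort $\num$, let $G_\eta$ be $\enc(\eta)$ with the node vertex of the root as its boundary. Let $F_0$ consist of a single boundary vertex. There is a $1$-boundaried tree $F_1$, independent of $\eta$, with $G_\eta\oplus F_1=\enc(\mathsf{top}(\eta))$. By~\eqref{eq:reveal} and~\eqref{eq:enc},
\[
\Pi(G_\eta\oplus F_1)-\Pi(G_\eta\oplus F_0)=\gap(\eta)+2.
\]
By~\eqref{eq:equiv}, this difference is the same for every graph equivalent to $G_\eta$. Distinct gaps thus give distinct classes, and by Lemma~\ref{lem:gaps} there are infinitely many if $M$ does not halt.

If $M$ halts, choose $\eta$ with gap $N(M)$. Every $H\equiv_1G_\eta$ satisfies
\[
|V(H)|+|V(F_1)|\ge\Pi(H\oplus F_1)\ge N(M).
\]
The statement follows with $d_M:=|V(F_1)|$.
\end{proof}

The lemma gives the main lower bound.

\begin{theorem}\label{thm:trees}
Let $\G$ be a minor-closed class of unbounded pathwidth. It is undecidable whether $\Pi_{\varphi,\G}$ has FII for a given CMSO formula $\varphi$. Moreover, no computable function $g$ satisfies $\crit(\varphi,1)\le g(|\varphi|)$ for all $\varphi$ for which $\Pi_{\varphi,\G}$ has FII. If $\G$ is the class of forests, then both statements hold for first-order formulas.
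\end{theorem}
\begin{proof}
On forests, $\varphi_M$ defines a problem with FII if and only if $M$ halts. If $g$ existed, then $M$ would halt if and only if it halts within $g(|\varphi_M|)+d_M$ steps, which can be tested. Any other class $\G$ as in the statement contains all forests. On $\G$, the conjunction of $\varphi_M$ with a formula expressing acyclicity defines the same problem, so the same arguments apply.
\end{proof}

\section{Extending the lower bound to a fixed problem}\label{sec:planar}

In Theorem~\ref{thm:trees} the formula varies while the boundary size is fixed. When the class contains grids, one formula suffices and the boundary size can vary instead.

\begin{theorem}\label{thm:planar}
There is a formula $\varphi$ such that the following holds for every minor-closed class $\G$ of unbounded treewidth. The problem $\Pi_{\varphi,\G}$ has FII, and $\crit(\varphi,t)$ is not bounded by any computable function of $t$. This remains true if only the classes that contain a planar graph of pathwidth at most $t+1$ have to be represented.
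\end{theorem}
\begin{proof}
Fix a deterministic Turing machine $U$ with a one-way infinite tape, such that it is undecidable whether $U$ halts on a given input $1^n$. We may assume that $U$ first walks across its entire input. Suppose that $U$ halts on $1^n$ after $T(n)\ge n$ steps, where $n\ge2$. The \emph{table} of this computation is the rectangular grid with a row for each configuration and a column for each visited cell. Its vertices are colored by tape symbols and head states. Let $b_n>nT(n)$ be its number of vertices.

For $\ell\ge1$, extend the first $n$ columns by $\ell$ rows before the initial configuration. The new vertices form the \emph{strip} and receive a color of their own. Encode all colors by leaves, as in Lemma~\ref{lem:encode}. The result is a planar graph $L_{n,\ell}$ of bounded degree. We call its non-leaves \emph{grid vertices}.

The family of graphs $L_{n,\ell}$ is definable in monadic second-order logic. Rectangular grids and their two successor relations can be defined by quantifying over the coordinates modulo three~\cite[Chapter~5]{CE}. With these relations one states that the first row of the table is an initial configuration and that each further row follows from the previous one. One also states that only the last row is halting, that the head visits each column, and that the strip is attached to the input cells in order.

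Let $\varphi$ say that the graph belongs to this family and that $S$ contains the whole strip or the whole table. Since $\G$ contains all planar graphs,
\[
\Pi(L_{n,\ell})=\min\{n\ell,\,b_n\},
\]
and $\Pi$ is infinite on all other graphs.

\begin{claim}
The problem $\Pi$ has FII.
\end{claim}
\begin{proof}
We apply Lemma~\ref{lem:window}. Let $o(G)$ be the smaller of the numbers of deep strip vertices and deep table vertices of $G$. Let $S$ be a minimum solution in $G\oplus F=L_{n,\ell}$. Then $S$ consists of grid vertices and $|S\cap V(G)|\ge o(G)\ge0$. If $n\le t$, then $|S|$ is at most the largest $b_{n'}$ over the finitely many halting inputs $n'\le t$. This bound depends only on $t$.

Suppose that $n>t$. Call a row or column \emph{intact} if it avoids the boundary. One of the first $n$ columns is intact, and it meets every row. Every column meets more than $t$ rows, and hence an intact one. So all intact rows and columns lie in one component after the boundary is deleted. This component misses at most $t^2$ grid vertices.

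If the component lies in $F$, then $|S\cap V(G)|\le t^2$. If it lies in $G$, then all but $\Oh(t^2)$ grid vertices are deep vertices of $G$, so $|S|\le o(G)+\Oh(t^2)$.
\end{proof}

Now let $t\ge2$ be a halting input. Let $H_\ell$ be a strip with $t$ columns and $\ell$ rows, including its leaves, with its last row as the boundary. It is planar and has pathwidth at most $t+1$. There are $t$-boundaried graphs $F$ and $F'$, independent of $\ell$, with $H_\ell\oplus F=L_{t,\ell}$ and $H_\ell\oplus F'=L_{t,\ell+b_t}$. For $1\le\ell\le T(t)$ we have
\[
\Pi(H_\ell\oplus F')-\Pi(H_\ell\oplus F)=b_t-t\ell.
\]
These $T(t)$ graphs are therefore pairwise nonequivalent.

We finish by counting, as in~\cite{JW}. A computable bound on the critical size would give a computable bound on the number of nonisomorphic representatives. It would thus bound $T(t)$ for all halting inputs, and we could decide whether $U$ halts on $1^t$.
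\end{proof}

\section{Computing representatives in classes of bounded width}\label{sec:positive}

It remains to prove the positive entries of the table. We first show that on classes of bounded width, FII is equivalent to the determinizability of a single automaton.

Consider graphs whose boundary vertices have distinct labels from $\{1,\dots,k\}$. A \emph{$k$-term} builds such a graph from copies of the empty graph using four operations: introducing an isolated vertex with an unused label, adding an edge between labeled vertices, forgetting a label, and gluing two graphs with the same label set. A \emph{$k$-word} is a $k$-term without gluing. A $t$-boundaried graph of treewidth at most $w$ is built by a $(w+t+1)$-term. If it has pathwidth at most $w$, then it is built by a $(w+t+1)$-word.

By the optimization version of Courcelle's theorem~\cite{ALS,CE}, one can compute from $\varphi$ and $k$ a min-plus automaton $\A_{\varphi,k}$ on $k$-terms with the following values. A term that builds a graph $G$ without labels has value $\Pi_{\varphi,\G}(G)$, and all other terms have value $\infty$. The states of this automaton describe types, and it pays one whenever a solution vertex is forgotten.

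\begin{lemma}\label{lem:reduce}
Let $\G$ be a minor-closed class of treewidth at most $w$, and let $k\ge3w+3$. Then $\Pi_{\varphi,\G}$ has FII if and only if $\A_{\varphi,k}$ is determinizable. From an equivalent deterministic automaton one can compute a finite set of representatives for each $t\le k-w-1$. If $\G$ has pathwidth at most $w$, then the same holds for the restriction of $\A_{\varphi,k}$ to $k$-words.
\end{lemma}
\begin{proof}
\textbf{($\Rightarrow$)} For each label set, choose a representative of each of its finitely many equivalence classes. These are the states of a deterministic automaton. The four operations respect~\eqref{eq:equiv}, because an operation followed by gluing on a graph amounts to gluing on a single graph. More precisely, replacing an argument by an equivalent graph with constant $\Delta$ gives an equivalent result with the same constant.

For an operation and a tuple of representatives, move to the representative of the result. Take as weight a constant $\Delta$ that relates the result to its representative. By induction, the graph of a term is equivalent to the state reached, and the weight of the run is a valid constant. Give a representative $R$ without labels the final weight $\Pi(R)$, and all others $\infty$. The resulting automaton is equivalent to $\A_{\varphi,k}$, on terms and hence on words.

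\textbf{($\Leftarrow$)} Let $\D$ be an equivalent deterministic automaton. By adding a non-accepting sink we may assume that every term has a run. Let $t\le k-w-1$, and let $G,H\in\G$ be $t$-boundaried graphs built by terms that reach the same state.

For $F\in\G$, both terms can be continued in one and the same way to build $G\oplus F$ and $H\oplus F$ and then forget all labels. In the pathwidth case no gluing is needed: keep the labels $1,\dots,t$ and follow a path decomposition of $F$ using $w+1$ further labels. Hence~\eqref{eq:equiv} holds for $F$, where $\Delta$ is the difference between the weights of the two runs. For $F\notin\G$ both sides of~\eqref{eq:equiv} are infinite. So $G\equiv_tH$.

For each state that is reached by a term with label set $\{1,\dots,t\}$, compute one such term. This is an emptiness test for an ordinary finite automaton. The corresponding graphs represent all $t$-boundaried graphs in $\G$. The graphs outside $\G$ are all equivalent and are represented by a clique on $t+w+2$ vertices.

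In particular $\equiv_t$ has finitely many classes for $t\le2w+2$. Now let $t$ be arbitrary and let $G\in\G$ be $t$-boundaried. In a rooted tree decomposition of width $w$, mark a bag for each boundary vertex and close the marked set under lowest common ancestors. The union $Y$ of the marked bags has at most $2t(w+1)$ vertices, and each component of $G-Y$ has at most $2w+2$ neighbors (cf.~\cite{FLMS}).

Group the components by their neighborhoods. Each group, with its incident edges and with its neighborhood as the boundary, has boundary size at most $2w+2$. Replacing the groups one by one by their representatives preserves the class of $G$ under $\equiv_t$. There are at most $2^{|Y|}$ groups, so the size of the result is bounded independently of $G$. Hence $\equiv_t$ has finitely many classes.
\end{proof}

Although a deterministic equivalent has no computable size bound, a correct candidate can be recognized. The argument follows the one for words~\cite{LM}.

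\begin{lemma}\label{lem:test}
It is decidable whether a min-plus tree automaton $\A$ is equivalent to a given deterministic automaton $\D$.
\end{lemma}
\begin{proof}
The terms of finite value form a regular tree language, so we can check that it is the same language $\mathcal L$ for both automata. Form the product automaton, subtracting the weights of $\D$ from those of $\A$. Keep only the states that occur in an accepting run, and let $n$ be their number. We must decide whether every term in $\mathcal L$ has value zero in the product.

Let $\lambda_h(q)$ be the least weight of a run that ends in $q$ and has at most $h$ nodes on each branch. The vector $\lambda_{h+1}$ is computable from $\lambda_h$. Suppose that $\lambda_{n+1}(q)<\lambda_n(q)$, and take a run with the fewest nodes among those that attain $\lambda_{n+1}(q)$. A state repeats on one of its branches. By minimality, the part between the two occurrences has negative weight. Repeating this part yields an accepting run of negative total weight, so the answer is no.

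Otherwise $\lambda:=\lambda_n$ is a fixed point and gives the least weights over all runs. If $\lambda(q)+\fin(q)<0$ for some $q$, then the answer is again no. If not, give each transition $(q_1,\dots,q_r)\xrightarrow{w}q$ the new weight $w+\sum_i\lambda(q_i)-\lambda(q)$, and give $q$ the new final weight $\lambda(q)+\fin(q)$. The new weights are nonnegative and the value of every term is unchanged. A term thus has value zero exactly when it has an accepting run that uses only weights equal to zero. These terms form a regular language, which we can compare with $\mathcal L$.
\end{proof}

For the last step we use the theorem of Almagor, Arbel, and Sheinvald~\cite{AAS}: \emph{it is decidable whether a given min-plus automaton on words, with integer weights, has an equivalent deterministic automaton.}

\begin{theorem}\label{thm:positive}
Let $\G$ be a minor-closed class.
\begin{enumerate}
\item If $\G$ has bounded treewidth, then there is an algorithm that, given $\varphi$ and $t$, halts if and only if $\Pi_{\varphi,\G}$ has FII. In that case it outputs a finite set of representatives for $\equiv_t$.\label{pos:tw}
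\item If $\G$ has bounded pathwidth, then it is decidable whether $\Pi_{\varphi,\G}$ has FII. There is a computable function $g$ such that $\crit(\varphi,t)\le g(|\varphi|,t)$ whenever it does.\label{pos:pw}
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{(\ref{pos:tw})} Let $w$ bound the treewidth and put $k:=3w+3+t$. Enumerate all deterministic automata and test each against $\A_{\varphi,k}$ using Lemma~\ref{lem:test}. By Lemma~\ref{lem:reduce} the search succeeds exactly when the problem has FII, and it then yields representatives.

\textbf{(\ref{pos:pw})} Let $w$ bound the pathwidth. By Lemma~\ref{lem:reduce}, applying the theorem of~\cite{AAS} to the restriction of $\A_{\varphi,3w+3}$ to words decides FII. To compute $g(n,t)$, determine which of the finitely many formulas of length $n$ give FII. Run the algorithm of Part~\ref{pos:tw} on each of these and return the largest critical size found.
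\end{proof}

Theorems~\ref{thm:trees}, \ref{thm:planar} and~\ref{thm:positive} establish the table in the introduction. For its last entry, note that an algorithm that computes representatives for the problem of Theorem~\ref{thm:planar} would give a computable bound on their size.

\section{Conclusion}

We classified the minor-closed graph classes on which protrusion replacement can be made constructive for all CMSO minimization problems. Explicit size bounds in terms of the formula are impossible as soon as the class contains all forests. Once it contains all planar graphs, even the representatives of one fixed problem can be uncomputable. Bounds such as those of Garnero et al.~\cite{Garnero} must therefore use more about a problem than its formula and the fact that it has FII.

The problems we construct are designed for these lower bounds, and they do not limit what can be achieved for natural problems. They do isolate the uncontrolled quantity, which is the constant $c$ in Lemma~\ref{lem:window}. For \textsc{Independent Set} the analogous constant is at most the boundary size, while for $\varphi_M$ it grows with the running time of $M$. It would be interesting to know whether FII becomes decidable for natural syntactic families, such as minimum-cost homomorphism problems or vertex deletion to hereditary properties.

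\end{document}
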